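# Optimal Convex Decomposition of Simple Polygons in Min-Plus Product Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex decomposition of a simple $n$-gon is a set of non-crossing diagonals that cuts it into convex pieces. The best known worst-case running times are $O(n^3)$ for minimizing the number of pieces [Keil, Snoeyink, IJCGA 2002] and $O(n^4)$ for minimizing the total length of the diagonals [Greene, 1983].

We reduce the problem, with arbitrary real costs on the diagonals, to the min-plus product with no loss in the exponent. The version that asks for the optimum of every subpolygon has exactly the same exponent as All-Pairs Shortest Paths (APSP). For minimum length, the reduction gives $O(n^3)$ time by elementary means and $O(n^{2.9931})$ time with the recent subcubic min-plus algorithms. For the minimum number of pieces, we obtain expected time $O(n^{(3+\omega)/2+\varepsilon})$, which is $O(n^{2.6857})$.

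The method adapts the border-to-border scheme that Nogler, Polak, Saha, Vassilevska Williams, Xu and Ye developed for tree edit distance. It also finds a maximum-weight convex polygon among real-weighted points in truly subcubic time, answering a question of Abam, Lavasani and Pankratov.

## 1 Introduction

Many geometric algorithms work only on convex objects, so cutting a polygon into convex pieces is a basic preprocessing task; see the survey [Kei00]. In the classical formulation, the input is a simple polygon with $n$ vertices, $r$ of them reflex, and the cuts are diagonals. The two standard objectives are the number of pieces and the total length of the cuts. We call the first problem *unweighted*, and we use *weighted* for arbitrary costs on the diagonals.

Both problems were solved by dynamic programming in the early 1980s [Gre83, Kei85]. Keil and Snoeyink [KS02] later brought the unweighted problem to cubic time. To our knowledge, the worst-case bounds in Table 1 have not been improved since.

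| Work | Objective | Time | For $r=\Theta(n)$ |
|---|---|---|---|
| Greene [Gre83] | pieces | $O(n^2r^2)$ | $O(n^4)$ |
| Keil [Kei85] | pieces | $O(nr^2\log n)$ | $O(n^3\log n)$ |
| Keil, Snoeyink [KS02] | pieces | $O(n+r^2\min\{r^2,n\})$ | $O(n^3)$ |
| Keil [Kei85] | length | $O(n^2r^2\log n)$ | $O(n^4\log n)$ |
| Greene [Gre83], see [Kei00] | length | $O(n^2r^2)$ | $O(n^4)$ |
| **This work** | **any real costs** | **min-plus time** | $\mathbf{O(n^{2.9931})}$ |
| **This work** | **pieces** | $O(n^{(3+\omega)/2+\varepsilon})$ | $\mathbf{O(n^{2.6857})}$ |

*Table 1. Optimal convex decomposition by diagonals. Here $\omega$ is the matrix multiplication exponent.*

> *Question 1: Can an optimal convex decomposition be found in truly subcubic time?*

Alman and Vassilevska Williams [AV26] recently gave a truly subcubic algorithm for APSP, and improvements followed [SY26, EZ26]. Every problem that reduces tightly to the min-plus product inherits these bounds. Minimum-weight triangulation of a polygon does so by Valiant's parsing algorithm [Val75]. That argument fails for convex decomposition, because whether two partial solutions can be joined depends on the angles at their ends.

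> *Question 2: Does weighted convex decomposition reduce to APSP, and is it equally hard?*

For tree edit distance, unit costs allow the much better bound $\tilde O(n^{(3+\omega)/2})$ [NPS+25].

> *Question 3: Does unweighted convex decomposition admit the same exponent?*

**Our results.** We answer all three questions for polygons with no three collinear vertices. Write $P[i,j]$ for the subpolygon on the vertices $i,\dots,j$.

> **Weighted Convex Decomposition**
> **Input:** A simple polygon $P$ and a real cost $\delta(i,j)$ for each diagonal.
> **Output:** A convex decomposition of $P$ of minimum total cost, and the optimal cost of $P[i,j]$ for every diagonal $(i,j)$.

**Main Theorem 1.** *Let $c>2$. Weighted Convex Decomposition can be solved in $O(n^c)$ time if and only if the min-plus product of two real $n\times n$ matrices can be computed in $O(n^c)$ time. Both reductions are deterministic.*

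The min-plus product is equivalent to APSP [FM71]. Essayag and Zabokritskiy [EZ26, Theorem 1.1] compute it deterministically for real matrices in $O(n^{2.9931})$ time.

**Corollary 1.1.** *Weighted Convex Decomposition, and in particular minimum-length convex decomposition, can be solved deterministically in $O(n^{2.9931})$ time. With the schoolbook min-plus product it takes $O(n^3)$ time.*

**Main Theorem 2.** *For every $\varepsilon>0$, a Las Vegas algorithm finds a convex decomposition with the fewest pieces in expected time $O(n^{(3+\omega)/2+\varepsilon})$.*

This is $O(n^{2.6857})$ by $\omega\le 2.371339$ [ADV+25]. It is $O(n^{2.626})$ by the bound $\omega\le 9/4$ of the preprint [OAI26].

Our main subroutine has a further application. Given $n$ points with positive and negative weights, the *maximum-weight convex polygon* problem asks for a convex polygon enclosing the largest total weight. It can be solved in $O(n^3)$ time [BDL+11, ALP22]. Abam, Lavasani and Pankratov [ALP22, Open Problem 1] asked for a faster algorithm and conjectured that no significantly faster one exists.

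**Corollary 1.2.** *For real weights and points in general position, a maximum-weight convex polygon can be found in $O(n^c)$ time whenever the min-plus product can, for any $c>2$. In particular, it can be found deterministically in $O(n^{2.9931})$ time.*

The hardness direction of Main Theorem 1 uses arbitrary costs, including negative ones. We prove no lower bound for Euclidean or unit costs. For small $r$, the earlier algorithms remain faster.

**At the core of our results: border-to-border paths.** Nogler et al. [NPS+25] run the dynamic program for tree edit distance on an *alignment graph* with about $n^2$ vertices. That graph is not planar, but it splits recursively into parts with short borders. They summarize each part by its border-to-border distances and patch the summaries together with min-plus products. Whatever happens outside a part is supplied to it as a matrix on its border. We apply this idea to a graph whose paths are convex chains.

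**Other related works.** Our graph encodes the allowable sequence of a point set [GP80]. Long convex chains were computed by dynamic programming in [CK80] and by sweeping the dual line arrangement in [EG89]. Eliminating a graph along separators is nested dissection [LRT79], and our top-down pass resembles reverse-mode differentiation [BS83]. The evaluation order in Section 5 is Valiant's [Val75]. Section 6 uses Keil's observation that only optimal decompositions of subpolygons matter [Kei85], and the random-prime method of Chi, Duan, Xie and Zhang [CDXZ22]. Decomposition with Steiner points is a different problem, solved in $O(n+r^3)$ time in [CD85].

## 2 Technical Overview

### 2.1 From decompositions to convex chains

An optimal decomposition of $P[i,j]$ consists of one convex piece on the side $(i,j)$ and optimal decompositions behind the other sides of that piece. We therefore need a best convex chain from $i$ to $j$, in which the weight of each edge is the answer to a smaller subproblem.

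Suppose first that all weights are known. We then forget the polygon and solve a problem on its vertex set: find a best convex chain for every pair of endpoints.

To remove this assumption, consider pairs $(i,j)\in I\times J$ for two index intervals $I$ and $J$. A chain from $i$ to $j$ that visits a vertex between $I$ and $J$ uses no edge of $I\times J$, so its weights are already known. Every other chain stays in $I\cup J$ and belongs to a small subproblem. This gives four recursive calls of half the size.

### 2.2 The sweep graph

Sort the points along a rotating direction. The order changes by $\binom n2$ swaps of neighbors. Convex chains are the paths through this network of swaps that may change points at a swap.

We cut the network by position and by time into $O(g^2)$ parts, each with a border of size $O(n/g)$. A bottom-up pass computes the border-to-border paths of each part. A top-down pass computes the ways of closing a path into a convex polygon. For a part consisting of a single swap, these are the convex polygons through one given edge.

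### 2.3 Unweighted convex decomposition

With unit costs, a stretch of an optimal piece can be cut off by one extra diagonal. Its weight is therefore determined by its endpoints up to an additive constant. After a shift, these weights are monotone in the endpoints. Every matrix we need is then a nearly monotone reference matrix, with an arbitrary set of entries removed. We show that the method of [CDXZ22] tolerates the removed entries.

### 2.4 Organization of the paper

Section 3 fixes notation. Section 4 treats convex chains with known weights and proves Corollary 1.2. Sections 5 and 6 prove the two main theorems.

## 3 Preliminaries

We work in the real RAM, with square roots when costs are lengths. The notation $\tilde O$ hides factors polylogarithmic in $n$. No three points are collinear. After a shear, which leaves the table of costs untouched, all $x$-coordinates are distinct. We use max-plus products with entries in $\mathbb R\cup\{-\infty\}$. They reduce to finite min-plus products by negating and using a large sentinel value.

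**Convex chains.** A *convex cycle* lists at least two points, all vertices of their convex hull, in counterclockwise order. A *convex chain from $i$ to $j$* is a sequence $i=v_0,\dots,v_k=j$ with $k\ge1$ that is a convex cycle when closed by the edge $j\to i$.

A *cup* is a sequence of points with increasing $x$-coordinates and increasing edge slopes. A *cap* has decreasing $x$-coordinates and increasing edge slopes. Thus the caps of a set $S$ are the cups of $-S$. The convex cycles with leftmost point $s$ and rightmost point $t$ are exactly the concatenations of a cup from $s$ to $t$ and a cap from $t$ to $s$.

**Chords and pieces.** Number the vertices of $P$ counterclockwise by $1,\dots,n$. A *chord* is a pair $(a,b)$ with $a<b$ that is an edge or a diagonal of $P$. All chords can be listed in $O(n^2)$ time [Her89]. Two chords do not cross if their index intervals are nested or share at most an endpoint.

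A *piece on* a chord $(i,j)$ is a convex chain $i=v_0<\dots<v_k=j$ with $k\ge2$ whose edges are chords. These chords cut $P[i,j]$ into the subpolygons $P[v_{t-1},v_t]$ and one convex face. In particular, any two vertices of a piece form a chord. Conversely, the face on the side $(i,j)$ in any convex decomposition of $P[i,j]$ is a piece.

Both objectives are therefore instances of the recurrence

$$W(i,j)=\gamma(i,j)+\max_{\text{pieces on }(i,j)}\ \sum_{t=1}^kW(v_{t-1},v_t)\qquad(j>i+1).\tag{1}$$

We call the sum the *weight* of the piece. A piece is *optimal* if it attains the maximum.

- **Weighted case.** Set $W(i,i+1)=0$ and $\gamma=-\delta$, with $\delta(1,n)=0$. Then $-W(i,j)-\delta(i,j)$ is the optimal cost of $P[i,j]$.
- **Unweighted case.** Set $W(i,i+1)=1$ and $\gamma=-1$. Then $W(i,j)$ is $j-i$ minus the least number of pieces of $P[i,j]$, so $1\le W(i,j)\le n$.

**Walk matrices and programs.** A *walk* is a nonempty sequence of points. A walk ending at $v$ and a walk starting at $v$ are concatenated by identifying the two copies of $v$.

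The rows and columns of a *walk matrix* are labeled by points, with repetitions allowed. An entry with row label $u$ and column label $v$ is a set of walks from $u$ to $v$. Walk matrices are multiplied using union as addition and concatenation as multiplication.

**Definition 3.1.** A *program* is a sequence of steps, each defining a walk matrix in one of two ways.

1. A *copy step* sets each entry to $\varnothing$, to $\{(p)\}$, to $\{(p,q)\}$, or to an earlier entry with the same labels.
2. A *product step* multiplies two earlier matrices.

The *size* of a step is the largest dimension of the matrix it defines or of its factors. The *depth* of a program is the length of its longest chain of dependent steps.

We never store the sets of walks. Given weights $w(p,q)\in\mathbb R\cup\{-\infty\}$, the weight of a walk is the sum over its edges. The *max-plus evaluation* of a program replaces each set by the largest weight of a member. Product steps then become max-plus products.

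## 4 Reduction from Convex Chains to Matrix Products

In this section we prove the following theorem.

**Theorem 4.1.** *Fix $c>2$. Given a set $S$ of $m\ge2$ points, we can construct in $O(m^c)$ time a program that defines matrices $U,V,H$ indexed by $S$ such that:*

- *$U[s,t]$ is the set of cups from $s$ to $t$;*
- *$V[t,s]$ is the set of caps from $t$ to $s$;*
- *for $i\ne j$, $H[i,j]$ is the set of convex chains from $i$ to $j$.*

*The program has depth $O(\log^2m)$, and its step sizes $\mu_1,\mu_2,\dots$ satisfy $\sum_t\mu_t^c=O(m^c)$.*

### 4.1 The sweep graph

Order the points by $y-\tau x$ while $\tau$ grows from $-\infty$ to $\infty$. Two points swap when $\tau$ passes the slope of their connecting line. They are adjacent in the order at that moment, since no third point lies on the line. Pairs with equal slopes are disjoint, and we swap them one at a time.

Call each swap a *gate*. The order of the swaps is called *time*. A gate has *level* $\ell$ if it exchanges positions $\ell$ and $\ell+1$.

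The gates involving a point $p$ cut its lifetime into *wires*, which we label by $p$. The first wire of $p$ starts at no gate, and its last wire ends at no gate. Each wire occupies one position throughout. We use two facts:

- the four wires at a gate of level $\ell$ have positions $\ell$ and $\ell+1$;
- at any time between gates, exactly one wire occupies each position.

**Definition 4.2.** The *sweep graph* $G$ has the wires as vertices. Consider a gate $\{p,q\}$ with $x_p<x_q$, incoming wires $p^-,q^-$ and outgoing wires $p^+,q^+$. It contributes the arcs $p^-\to p^+$, $q^-\to q^+$ and $p^-\to q^+$. The *walk of a path* is its sequence of labels, with consecutive repetitions removed.

A path changes its label only by moving to a point further right, and it meets gates in order of time. Gates that share a point have different slopes. Hence the walks of the paths from the first wire of $s$ to the last wire of $t$ are exactly the cups from $s$ to $t$. The paths that use the arc $p^-\to q^+$ give exactly the cups that contain the edge $pq$.

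For a set $X$ of gates, let $G[X]$ consist of the arcs of these gates. An *entry* of $X$ is a wire that ends, but does not start, at a gate of $X$. An *exit* starts, but does not end, at a gate of $X$. The entries and exits form the *border* $\partial X$.

The *border-to-border matrix* $D_X$ has a row for each entry $e$ and a column for each exit $f$. The set $D_X[e,f]$ consists of the walks of the paths from $e$ to $f$ in $G[X]$. When $X$ is the set of all gates, $D_X=U$.

### 4.2 A decomposition scheme for the sweep graph

Call $X$ a *$\mu$-part* if its levels lie in an interval of $\mu$ integers, $|X|\le\mu^2$, and $|\partial X|\le8\mu$.

**Lemma 4.3.** *Let $g$ divide $\mu$. In $O(\mu^2)$ time, a $\mu$-part sorted by time can be partitioned into at most $15g^2$ sets that are $(\mu/g)$-parts sorted by time.*

*Proof.* Put $\nu=\mu/g$. Some residue class modulo $\nu$ contains the levels of at most $|X|/\nu\le g\mu$ gates of $X$. Cut after every level in this class. This splits $X$ into at most $g+1$ *strips*, each with at most $\nu$ consecutive levels.

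Mark a gate if it is an end of a border wire of its strip. Such a wire either belongs to $\partial X$ or joins two strips. In the second case it is one of the two wires of position $\ell+1$ at a gate of a cut level $\ell$. There are at most $2g\mu$ wires of this kind, so at most $8\mu+4g\mu$ gates are marked.

Scan each strip in order of time. Close the current part as soon as it has $\nu^2$ gates or $\nu$ marked gates. The number of parts is at most

$$(g+1)+g^2+(8g+4g^2)\le15g^2.$$

It remains to bound the border of a part. At most $4\nu$ of its border wires are border wires of the strip, since these meet marked gates. Every other border wire leads to an earlier or a later part of the same strip. The wires leading to earlier parts all exist just before the first gate of the part. They occupy distinct positions among the at most $\nu+1$ positions that the strip touches. The same holds for the wires leading to later parts, just after the last gate. The border thus has at most $4\nu+2(\nu+1)\le8\nu$ wires. ∎

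### 4.3 Patching together subproblems

Let $X$ be partitioned into $X_1,\dots,X_h$, and let $Z=\bigcup_i\partial X_i$. Note that $\partial X\subseteq Z$. For $e,f\in Z$, let $N_X[e,f]$ be the set of walks of the paths from $e$ to $f$ in $G[X]$, including the path with no arcs if $e=f$.

**Lemma 4.4.** *The matrix $N_X$, and hence its submatrix $D_X$, can be obtained from $D_{X_1},\dots,D_{X_h}$ by steps of depth $O(\log|Z|)$ whose sizes satisfy $\sum_t\mu_t^c=O(|Z|^c)$.*

*Proof.* Each wire is an entry of at most one $X_i$. So we can copy the matrices $D_{X_i}$ into one $Z\times Z$ matrix $M$, leaving all other entries empty.

Cut a path of $G[X]$ between wires of $Z$ at every wire of $Z$ that it visits. Two consecutive arcs that meet at a wire outside $Z$ belong to the same $X_i$. Each resulting subpath therefore runs in one $G[X_i]$ from an entry to an exit. Conversely, such subpaths concatenate to paths of $G[X]$. Hence $N_X=M^*$, the union of all nonnegative powers of $M$.

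Sort $Z$ by starting time. Then $M$ is strictly upper triangular, and we apply

$$\begin{pmatrix}A&B\\ \varnothing&C\end{pmatrix}^{*}=\begin{pmatrix}A^*&A^*BC^*\\ \varnothing&C^*\end{pmatrix}$$

recursively to halves. At recursion depth $d$ there are $O(2^d)$ steps of size $O(|Z|/2^d)$. ∎

Next we describe what lies outside a part. For an exit $f$ and an entry $e$ of $X$, let $K_X[f,e]$ be the set of all concatenations, over all $s,t\in S$, of

1. the walk of a path in $G$ from $f$ to the last wire of $t$,
2. a cap from $t$ to $s$, and
3. the walk of a path in $G$ from the first wire of $s$ to $e$.

When $X$ is the set of all gates, $K_X=V$.

**Lemma 4.5.** *For each $i$,*

$$K_{X_i}=N_X[\mathrm{exits}(X_i),\mathrm{exits}(X)]\cdot K_X\cdot N_X[\mathrm{entries}(X),\mathrm{entries}(X_i)].$$

*Proof.* Every walk on the right has the required form, because the paths involved concatenate.

Conversely, take a path from an exit $f$ of $X_i$ to a last wire. Let $f'$ be the first wire on it that does not end at a gate of $X$. The path up to $f'$ lies in $G[X]$. The wire $f'$ starts at a gate of $X$, also when $f'=f$, so it is an exit of $X$. Symmetrically, a path from a first wire to an entry of $X_i$ ends with a subpath in $G[X]$ that starts at an entry of $X$. Splitting at these two wires places the walk in the product. ∎

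*Proof of Theorem 4.1.* Choose a constant integer $g$ with $g^{c-2}>15$. Let $\mu$ be the least power of $g$ with $\mu\ge m$. Build $G$ by sorting the slopes. The set of all gates is a $\mu$-part. Apply Lemma 4.3 recursively until we reach $1$-parts, which are single gates.

For a single gate, $D_X$ is defined by a copy step. Apply Lemma 4.4 bottom-up to obtain every $N_X$ and $D_X$, including $U$. The same construction on $-S$ gives $V$.

Now start from $K_X=V$ at the root and apply Lemma 4.5 top-down. Consider a single gate $X=\{\{p,q\}\}$ with $x_p<x_q$. The set $K_X[q^+,p^-]$ consists of the walks that remain when the edge $pq$ is removed from a convex cycle whose cup contains it. This set is $H[q,p]$. The symmetric top-down pass on $-S$ gives $H[q,p]$ for $x_p>x_q$.

At recursion depth $d$ there are at most $(15g^2)^d$ parts, each with $|Z|=O(\mu/g^d)$. The $c$-th powers of all step sizes therefore sum to

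$$O\Big(\sum_d(15g^2)^d(\mu/g^d)^c\Big)=O(m^c).$$

This also bounds the construction time. Each of the $O(\log m)$ recursion levels adds $O(\log m)$ to the depth. ∎

### 4.4 Maximum-weight convex polygons

*Proof of Corollary 1.2.* We may replace a polygon by the convex hull of the points it encloses. Solutions with at most one point are checked directly.

For $x_p<x_q$, consider the points $z$ with $x_p<x_z\le x_q$. Let $w(q,p)$ be the total weight of those on or below the segment $pq$. Let $w(p,q)$ be minus the total weight of those strictly below it. This edge-additive form is standard; compare [ALP22]. To compute the values, fix $p$ and insert the points to its right, in $x$-order, into a search tree keyed by slope from $p$. This takes $O(n^2\log n)$ time overall.

Consider a convex cycle with leftmost point $s$ and rightmost point $t$. A point $z$ with $x_s<x_z\le x_t$ is added once if it lies on or below the cap. It is subtracted once if it lies strictly below the cup. The enclosed weight is thus the weight of $s$ plus the $w$-weight of the cycle.

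The max-plus evaluation of Theorem 4.1 gives the best cup and the best cap for all $s,t$ in $O(n^c)$ time. We choose the best pair and recover its cup and cap by longest-path computations in the two sweep graphs, which are acyclic and have size $O(n^2)$. ∎

## 5 Reduction from Convex Decomposition to APSP

Pad the index range to a power of two. The added indices belong to no chord and are left out of all vertex sets. A *block* is a product $I\times J$ of dyadic intervals of equal length, where $I=J$ or $I$ precedes $J$. A chord $(a,b)$ is *below* $I\times J$ if $\min I\le a<b\le\max J$ and $(a,b)\notin I\times J$.

> **Block Update**
> **Input:** A block $I\times J$ with $I\ne J$, a vertex set $S$ with $I\cup J\subseteq S\subseteq[\min I,\max J]$, and the values $W$ of all chords below the block.
> **Output:** For each chord $(i,j)\in I\times J$, either $-\infty$ or the weight of a piece on $(i,j)$. The output must be the optimal weight whenever some optimal piece lies in $S$ and has a vertex in $S^\circ=S\setminus(I\cup J)$.

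### 5.1 Algorithm for the recurrence

**Lemma 5.1.** *Let $c>2$ and $\lambda\ge1$. If Block Update can be solved in $O(\lambda|S|^c)$ time, then all values $W(i,j)$ can be computed in $O(\lambda n^c)$ time.*

*Proof.* For each chord we maintain a number $T(i,j)$, initially $-\infty$, which is always $-\infty$ or the weight of a piece on $(i,j)$. The procedure $\mathrm{Solve}(I,J)$ computes $W$ on $I\times J$ under two preconditions:

- **(a)** $W$ is known for all chords below $I\times J$.
- **(b)** For every chord $(i,j)\in I\times J$, if some optimal piece on $(i,j)$ has a vertex outside $I\cup J$, then $T(i,j)$ is its weight.

Both hold trivially for the block of all pairs.

Suppose $I=\{i\}$ and $J=\{j\}$. There is nothing to do unless $(i,j)$ is a chord with $j>i+1$. In that case every piece has a third vertex, so (b) gives $W(i,j)=\gamma(i,j)+T(i,j)$.

Otherwise, halve the intervals into $I_1,I_2$ and $J_1,J_2$, and visit the subblocks in this order:

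- if $I\ne J$: $I_2\times J_1$, $I_1\times J_1$, $I_2\times J_2$, $I_1\times J_2$;
- if $I=J$: $I_1\times I_1$, $I_2\times I_2$, $I_1\times I_2$.

For a subblock $I'\times J'$ with $I'\neq J'$, first run Block Update with $S=(I\cup J)\cap[\min I',\max J']$. Raise $T$ to the returned values wherever they are larger. Then, for every subblock, call $\mathrm{Solve}(I',J')$.

A chord below $I'\times J'$ is either below $I\times J$ or in an earlier subblock, so (a) holds. For (b), take an optimal piece on $(i,j)\in I'\times J'$ with a vertex outside $I'\cup J'$. This forces $I'\ne J'$. If the piece has a vertex outside $I\cup J$, precondition (b) for $I\times J$ applies. Otherwise the piece lies in $S$ and meets $S^\circ$, and Block Update has supplied its weight.

There are $O((n/m)^2)$ blocks with intervals of length $m$. Each causes at most four updates with $|S|\le2m$. Summing $\lambda(n/m)^2m^c$ over the powers of two gives $O(\lambda n^c)$. ∎

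For a Block Update instance, define edge weights on $S$ by

$$w(a,b)=\begin{cases}W(a,b)&\text{if }a<b\text{ and }(a,b)\text{ is a chord below }I\times J,\\-\infty&\text{otherwise.}\end{cases}\tag{2}$$

**Lemma 5.2.** *Let $(i,j)\in I\times J$ be a chord. Every convex chain in $S$ from $i$ to $j$ of finite $w$-weight is a piece on $(i,j)$ of that weight. Every piece on $(i,j)$ that lies in $S$ and meets $S^\circ$ is such a chain.*

*Proof.* A chain of finite weight follows chords in increasing order. It has at least two edges because $w(i,j)=-\infty$. For the second claim, the vertices of $S^\circ$ lie between $I$ and $J$. A piece through such a vertex has no edge from $I$ to $J$, so all its edges are below the block. ∎

### 5.2 Proof of the upper bound in Main Theorem 1

Construct the program of Theorem 4.1 for $S$, and take its max-plus evaluation with the weights (2). This takes $O(|S|^c)$ time. By Lemma 5.2, the entries of $H$ solve Block Update. Lemma 5.1 then yields all values $W(i,j)$ in $O(n^c)$ time.

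To recover a decomposition, keep all evaluated matrices, and record which update supplied each $T(i,j)$. We obtain an optimal piece by tracing its weight back through that program. At a product step, a scan of the $O(n)$ inner indices finds two entries whose values sum to the traced value.

Entries with equal row and column labels need not be expanded, since edges of finite weight increase the index. For a piece with $k$ edges, the expanded entries at any one depth represent edge-disjoint subchains, so there are at most $k$ of them. The piece is therefore found in $O(kn\log^2n)$ time.

We start at the chord $(1,n)$ and recurse on the edges of each piece. The pieces of a decomposition have $O(n)$ edges in total, so recovery takes $O(n^2\log^2n)$ time. ∎

### 5.3 The converse reduction

Let $A,B$ be real $m\times m$ matrices. After a shift, their entries are nonnegative. Let $L$ exceed twice the largest entry. Take a strictly convex polygon with the $n=3m+2$ vertices

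$$a_1,\dots,a_m,\ h,\ b_1,\dots,b_m,\ h',\ c_1,\dots,c_m$$

in this order. Assign *base costs* to its diagonals:

- $A[i,k]$ to $a_ib_k$, and $B[k,j]$ to $b_kc_j$;
- $0$ to those from $h$ to any $a_i$ or $b_k$, and to those from $h'$ to any $b_k$ or $c_j$;
- $L$ to all others.

The cost of a diagonal is its base cost minus $(n+1)L$. One extra diagonal then outweighs all base costs. So every optimal decomposition of a subpolygon is a triangulation of minimum base cost.

Consider a triangulation of $P[a_i,c_j]$ and its triangle on the side $a_ic_j$. If the apex is not one of the $b_k$, then one of the two other sides is a diagonal of base cost $L$. If the apex is $b_k$, the base cost is at least $A[i,k]+B[k,j]<L$. This value is attained by triangulating $P[a_i,b_k]$ as a fan from $h$ and $P[b_k,c_j]$ as a fan from $h'$.

The optimal cost of $P[a_i,c_j]$ is thus $\min_k(A[i,k]+B[k,j])$ plus a known offset. Here $P[a_1,c_m]$ is $P$ itself. This completes the proof of Main Theorem 1. ∎

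## 6 Unweighted Convex Decomposition

In this section $W$ denotes the unweighted solution of (1). Fix $\omega'$ with $\omega<\omega'\le3$, and put $c=1+\omega'/2>2$. The *variation* of a row is the sum of the absolute differences of its consecutive entries. We use the following lemma, whose proof is in Section 6.3.

**Lemma 6.1.** *Let $A,B,C$ be integer matrices with dimensions at most $\mu=O(n)$ and entries of absolute value $O(n)$. Suppose every row of $B$ and of $C$ has variation $O(n)$. Let arbitrary sets of positions of $A$ and of $B$ be declared allowed. A Las Vegas algorithm decides, for every $(i,j)$, whether*

$$A[i,k]+B[k,j]=C[i,j]$$

*holds for some $k$ with $(i,k)$ and $(k,j)$ allowed. Its expected running time is $\tilde O(\sqrt n\,\mu^c)$.*

### 6.1 A reference matrix

**Lemma 6.2.** *Let $(i,j)$ be a chord.*

1. *If $(a,b)$ is a chord with $i\le a<b\le j$, then $W(a,b)\le W(i,j)$.*
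2. *If $(a,b)$ and $(a',b')$ are chords with $i\le a<b\le a'<b'\le j$, then $W(a,b)+W(a',b')\le W(i,j)+1$.*
3. *In an optimal piece on $(i,j)$, the subchain between any two vertices $a<b$ has weight $W(a,b)$ or $W(a,b)+1$.*

*Proof.* For (1) and (2), let $(a_t,b_t)$ for $t=1,\dots,h$ be the given chords, where $h\in\{1,2\}$. We may assume they differ from $(i,j)$. Decompose their subpolygons optimally, and triangulate the rest of $P[i,j]$. The rest needs $(j-i-1)-\sum_t(b_t-a_t-1)$ triangles. Since $W$ is the index difference minus the number of pieces, we get $W(i,j)\ge\sum_tW(a_t,b_t)-(h-1)$.

For (3), recall that $(a,b)$ is a chord. A subchain with one edge has weight $W(a,b)$, and the whole piece has weight $W(i,j)+1$. Any other subchain is a piece on $(a,b)$, so its weight is at most $W(a,b)+1$ by (1) of Section 3. Replacing it by the chord $(a,b)$ gives another piece on $(i,j)$. By optimality, its weight is therefore at least $W(a,b)$. ∎

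Fix a Block Update instance. We may assume $S^\circ\neq\varnothing$, since otherwise the output $-\infty$ is valid.

For $a,b\in S$, let $\bar w(a,b)$ be the largest finite value $w(a',b')$ with $a',b'\in S$ and $a\le a'<b'\le b$. Set $\bar w(a,b)=0$ if there is none. This matrix has nondecreasing rows and entries in $[0,n]$, and it can be computed in $O(|S|^2)$ time. Define

$$\rho(a,b)=\begin{cases}\max_{v\in S^\circ}\big(\bar w(a,v)+\bar w(v,b)\big)&\text{if }(a,b)\in I\times J,\\ \bar w(a,b)&\text{otherwise.}\end{cases}$$

Each row of $\rho$ consists of at most two nondecreasing runs with values in $[0,2n]$. Its variation is therefore $O(n)$.

**Lemma 6.3.** *The matrix $\rho$ can be computed in expected time $\tilde O(\sqrt n\,|S|^c)$.*

*Proof.* Let $R_t$ be the max-plus product in the definition of $\rho$, with $\bar w$ replaced by $\lfloor\bar w/2^t\rfloor$. Its rows are nondecreasing, and $R_t=0$ once $2^t>n$. Moreover, $2R_{t+1}\le R_t\le2R_{t+1}+2$ entrywise. So three calls to Lemma 6.1, with all positions allowed, determine $R_t$ from $R_{t+1}$. After $O(\log n)$ rounds we have $R_0$. ∎

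The *window* of $(a,b)$ is the set of the five integers within distance $2$ of $\rho(a,b)$. Call a walk *tight* if every contiguous subwalk has its $w$-weight in the window of its endpoints. This includes subwalks with a single point.

**Lemma 6.4.** *Let $(i,j)\in I\times J$ be a chord. Every optimal piece on $(i,j)$ that lies in $S$ and meets $S^\circ$ is tight.*

*Proof.* By Lemma 5.2, $w$ and $W$ agree on the edges of the piece. Consider a subchain from $a$ to $b$, of weight $z$. If $a=b$, then $z=0=\rho(a,a)$. Otherwise $z\in\{W(a,b),W(a,b)+1\}$ by Lemma 6.2(3).

If $(a,b)\notin I\times J$, this chord is below the block. Lemma 6.2(1) then gives $\rho(a,b)=W(a,b)$.

If $(a,b)\in I\times J$, the subchain contains a vertex $v\in S^\circ$. Both $(a,v)$ and $(v,b)$ are chords below the block. Applying Lemma 6.2(3) to the two halves gives

$$\rho(a,b)\ge W(a,v)+W(v,b)\ge z-2.$$

By Lemma 6.2(1) and (2), also $\rho(a,b)\le W(a,b)+1\le z+1$. ∎

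### 6.2 Proof of Main Theorem 2

Construct the program of Theorem 4.1 for $S$. We evaluate it by storing, for each entry with labels $(a,b)$, a subset of the window of $(a,b)$.

- An entry $\varnothing$ stores nothing.
- An entry given as a single walk stores the weight of that walk, if it lies in the window.
- A copied entry copies the stored set.
- An entry of a product stores each number in its window that is a sum of two numbers stored in the matching entries of the factors, for some inner index.

Two invariants hold by induction on the steps. First, every stored number is the weight of a walk in the entry. Second, the weight of every tight walk in the entry is stored. For the second invariant, note that a tight walk in a product is the concatenation of two tight walks from the factors.

For each chord $(i,j)\in I\times J$, output the largest number stored in $H[i,j]$, or $-\infty$ if there is none. By the invariants and Lemmas 5.2 and 6.4, this solves Block Update.

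It remains to implement a product step of size $\mu$. Sort its columns by the indices of their labels. For each of the $125$ triples $(\alpha,\beta,\eta)\in\{-2,\dots,2\}^3$, apply Lemma 6.1 with

$$A=\rho+\alpha,\qquad B=\rho+\beta,\qquad C=\rho+\eta,$$

where each matrix is read at the appropriate row and column labels. A position of $A$ or $B$ is allowed if its value is stored in the corresponding entry of the factor. Omitting or repeating columns does not increase the variation of a row, so the lemma applies. The step takes expected time $\tilde O(\sqrt n\,\mu^c)$.

By Theorem 4.1 and Lemma 6.3, Block Update takes expected time $\tilde O(\sqrt n\,|S|^c)$. By Lemma 5.1 and linearity of expectation, all values $W(i,j)$ are computed in expected time

$$\tilde O(n^{c+1/2})=\tilde O(n^{(3+\omega')/2}).$$

The decomposition is recovered as in Section 5.2, by tracing stored numbers. Taking $\omega'$ close enough to $\omega$ proves the theorem. ∎

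### 6.3 Products with forbidden entries

*Proof of Lemma 6.1.* We follow the method of [CDXZ22]. We list the spurious solutions one by one, which is what lets us handle arbitrary sets of allowed positions.

Let $\Pi=\max\{2,\lceil\sqrt n\,\mu^{1-\omega'/2}\rceil\}$. Since $\mu=O(n)$ and $2<\omega'\le3$, we have $\Pi=\Theta(\sqrt n\,\mu^{1-\omega'/2})$ and $\Pi=O(\sqrt n)$. Choose a uniformly random prime $\pi\in[\Pi,2\Pi]$. Write

$$d(i,k,j)=A[i,k]+B[k,j]-C[i,j].$$

*Counting modulo $\pi$.* Replace each allowed entry $z$ of $A$ and $B$ by the monomial $x^{z\bmod\pi}$, and every other entry by $0$. Multiply the two matrices over $\mathbb Z[x]/(x^\pi-1)$ in $\tilde O(\Pi\mu^{\omega'})$ time. For each $(i,j)$, the coefficient of $x^{C[i,j]\bmod\pi}$ counts the allowed $k$ for which $\pi$ divides $d(i,k,j)$.

Call a triple *false* if $d(i,k,j)$ is a nonzero multiple of $\pi$. It suffices to list all false triples and subtract the allowed ones from these counts.

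*Listing the false triples.* For fixed $(i,k)$, define

$$\varphi(j)=j+\sum_{j'<j}\Big(\big|B[k,j'+1]-B[k,j']\big|+\big|C[i,j'+1]-C[i,j']\big|\Big).$$

This function is strictly increasing and bounded by $O(n)$. With prefix sums for the rows of $B$ and $C$, it can be evaluated in constant time.

For a power of two $\Delta\le2\Pi$, a *$\Delta$-segment* is a maximal nonempty set of columns on which $\lfloor\varphi/\Delta\rfloor$ is constant. Segments have the following properties.

- Each pair $(i,k)$ has $O(n/\Delta)$ segments at scale $\Delta$.
- Within a $\Delta$-segment, any two values of $d$ differ by less than $\Delta$.
- A $2\Delta$-segment is the union of at most two $\Delta$-segments, which binary search finds.
- A $1$-segment is a single column.

Call a $\Delta$-segment *suspicious* if the value of $d$ at its first column is at distance less than $\Delta$ from a nonzero multiple of $\pi$. Every segment containing a false triple is suspicious. The suspicious $1$-segments are exactly the false triples.

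Start with all $O(\mu^2n/\Pi)$ segments at the scale $\Delta\in[\Pi,2\Pi)$. Repeatedly split the suspicious segments and discard the others. This lists every false triple.

*Running time.* The segments do not depend on $\pi$. A fixed $\Delta$-segment is suspicious only if $\pi$ divides one of fewer than $2\Delta$ fixed nonzero integers of absolute value $O(n)$. Each of these has $O(\log n)$ prime divisors, while $[\Pi,2\Pi]$ contains $\Omega(\Pi/\log\Pi)$ primes. So the segment is suspicious with probability $\tilde O(\Delta/\Pi)$.

Each of the $O(\log n)$ scales therefore has $\tilde O(\mu^2n/\Pi)$ suspicious segments in expectation. The total expected time is

$$\tilde O\big(\Pi\mu^{\omega'}+\mu^2n/\Pi\big)=\tilde O(\sqrt n\,\mu^c).$$

The output is correct for every choice of $\pi$. ∎
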